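# Finite-Sample Valid and Rate-Optimal Post-Learning Inference for Combinatorial Optimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing whether a revenue-optimal assortment has a prescribed structural property, using adaptively collected data from a sparse high-dimensional multinomial logit model. Li and Shen (2026) gave an asymptotically valid test that detects revenue gaps of larger order than $\sigma\sqrt{s/(T\lambda)}$. Here $s$ is the effective sparsity, $T$ the horizon, $\lambda$ an information eigenvalue and $\sigma$ a local gradient scale. We construct a p-value that is valid at every sample size and under every policy. Its power is governed by the Gaussian width of the gap-normalized revenue gradients. Under the assumptions of Li and Shen, this replaces $s$ by $\min(s,\log N)$, where $N$ counts the nearly optimal assortments. We also prove that the width is the optimal rate. For every terminal context and every regular design, there is a structural property for which no test improves on it by more than a constant factor, outside a second-order range of gaps. The lower bound combines the majorizing measure theorem with a hierarchical soft-covering construction.

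## 1. Introduction

A platform that has learned a demand model often needs to answer a yes-or-no question about its best decision, such as whether some optimal assortment contains a given product. The question concerns a difference of two maxima, and the data depend on the platform's own earlier decisions. Both features make inference nonstandard.

Li and Shen [1] study this problem in a sparse contextual multinomial logit (MNL) model. Their main results, Theorems 4.5 and 4.6, give a p-value of asymptotic level $\alpha$ whose power tends to one when the revenue gap $\Delta$ between the best assortment and the best null assortment satisfies
$$\Delta\gg\sigma_T\sqrt{s/(T\underline\lambda)}.\tag{1.1}$$
Here $\sigma_T$ is the largest norm of a revenue gradient among the near-maximizers. Their analysis uses i.i.d. contexts, a particular greedy policy, an accurate initial estimator and mutual incoherence. It also needs the information matrix to stabilize, which they derive from Gaussian revenues and restrictions on the feasible assortments. They do not give a lower bound.

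We determine the optimal replacement for (1.1). Let $S^*$ be an optimal assortment. For each assortment $S$, let $\Delta_S$ be its revenue shortfall and $g_S$ its revenue gradient on the effective support. Let $\Sigma$ be the per-period information on that support. Define
$$\mathfrak w(\Delta)=\mathbb E\max_S\frac{(g_S-g_{S^*})^\top\Sigma^{-1/2}Z}{\Delta+\Delta_S},\qquad Z\sim N(0,\mathbf I_s).\tag{1.2}$$
Apart from a burn-in period and a second-order floor on $\Delta$, order $\mathfrak w(\Delta)^2$ periods are necessary and sufficient to detect a gap $\Delta$ for all structural properties.

We make three contributions. First, we give a p-value that is valid in finite samples for any policy, context process, revenues and feasible family (Theorem 4.2). It needs only the MNL model, bounded features and a parameter class containing the truth.

Second, we show that the test detects a gap $\Delta$ once $T\gtrsim\mathfrak w(\Delta)^2$ (Theorem 4.3). Neither incoherence nor convergence of the information matrix is required. In the setting of [1], condition (1.1) improves to
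$$\Delta\gtrsim\sigma_T\sqrt{\min(s,\log N)/(T\underline\lambda)},$$
where $N$ is the number of near-maximizers (Corollary 4.4).

Third, we prove a matching lower bound at every terminal context (Theorem 4.5). The remaining signal-strength assumption cannot be dropped. Without it the minimax rate is slower, and the same p-value attains that rate (Proposition 4.6).

### 1.1. Related literature

Inference on optimal assortments was studied offline, without capacity constraints, in [2]. The closest work to ours is [1].

A second strand is argmin inference. Kim and Ramdas [3] select a competitor on one half of an i.i.d. sample and test against it on the other half. For a null consisting of one index, they obtain local minimax rates in terms of the cardinality of a confusion set. Takatsu and Kuchibhotla [4] use the same principle for general stochastic optimization. We borrow this principle and combine it with an intersection–union test [5] and the adjustment of Berger and Boos [6].

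A third strand is debiasing with adaptive data; see [8] for sparse bandits. Our weights modify the W-decorrelation of Deshpande, Mackey, Syrgkanis and Taddy [7]. Their constant step size inflates the variance by a logarithmic factor, which we avoid by normalizing the step. The pilot stage uses a Dantzig-type constraint [9] and self-concordance [10]. Proposition 4.6 adapts the dense-loading lower bound of Cai and Guo [11].

Finally, gap-normalized widths like (1.2) were used for best-arm identification by Katz-Samuels, Jain, Karnin and Jamieson [12]. Gaussian widths also appear in $\varepsilon$-best-arm identification [13] and as the global minimax regret of linear stochastic optimization [14]. Those results concern finding a good action, which can be harder than answering one binary question about it. Our lower bound therefore needs a different construction, which draws on superposition soft covering [15]. To our knowledge, the lower bound is new.

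**Notation.** Unmarked norms are Euclidean or spectral, and $\|\cdot\|_{\max}$ is the entrywise maximum. Vectors indexed by a subset of $[p]$ are padded with zeros when needed. Unless stated otherwise, $\lesssim$ hides a constant depending only on the parameter $\kappa$ introduced below. In a hypothesis, $C$ denotes a sufficiently large constant of this kind. Suprema and selections are assumed measurable.

**Paper organization.** Section 2 states the model, Section 3 the procedure and Section 4 the results. Section 5 concludes. The proofs are in Sections S.1 and S.2.

## 2. Problem Setup

In period $t<T$, each product $j\in[n]$ has features $v_{tj}\in\mathbb R^p$ and revenue $r_{tj}$. The no-purchase option has $v_{t0}=0$ and $r_{t0}=0$. The platform offers $S_t\subseteq[n]$ and observes a choice $i_t$.

Let $\mathcal F_t$ be generated by the first $t$ periods, and let $\mathcal G_t=\mathcal F_{t-1}\vee\sigma(v_t,r_t,S_t)$. We assume throughout that $\|v_{tj}\|_\infty\le\nu$ for $t\le T$, and that for $j\in S_t\cup\{0\}$,
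$$\mathbb P_\beta(i_t=j\mid\mathcal G_t)=\exp\{v_{tj}^\top\beta-\psi_t(\beta)\},\qquad \psi_t(\beta)=\log\Big(1+\sum_{j'\in S_t}e^{v_{tj'}^\top\beta}\Big).$$
The *design* is the sequence of conditional laws of $(v_t,r_t,S_t)$ given $\mathcal F_{t-1}$. It does not depend on $\beta$ and is otherwise arbitrary. The score and information of period $t$ are
$$\xi_t(\beta)=v_{t,i_t}-\nabla\psi_t(\beta),\qquad H_t(\beta)=\nabla^2\psi_t(\beta).$$

We condition on the terminal context $(v_T,r_T)$ and on any information available before period 1. Put $\bar r=\max_j|r_{Tj}|$. For $S$ in an arbitrary feasible family $\mathbb S$, the expected revenue is
$$R_S(\beta)=\frac{\sum_{j\in S}r_{Tj}e^{v_{Tj}^\top\beta}}{1+\sum_{j\in S}e^{v_{Tj}^\top\beta}}.$$
A structural property is a nonempty family $\mathbb S_0\subseteq\mathbb S$. With
$$\operatorname{gap}(\beta)=\max_{S\in\mathbb S}R_S(\beta)-\max_{S\in\mathbb S_0}R_S(\beta),$$
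the problem of [1] is to test $H_0:\operatorname{gap}(\beta^*)=0$ against $H_1:\operatorname{gap}(\beta^*)>0$.

The analyst specifies a class $\mathcal B\subseteq\mathbb R^p$ containing the true parameter $\beta^*$. Each $\beta\in\mathcal B$ has a designated nonempty *effective support* $\mathcal I(\beta)\subseteq[p]$.

## 3. Method

Fix $\delta\in(0,1/2]$ and $\kappa\ge1$, and put $L=\log(2p/\delta)$. Let $m=\lfloor(T-1)/3\rfloor\ge1$. Divide the first $3m$ periods into consecutive blocks $\mathcal T_1,\mathcal T_2,\mathcal T_3$ of length $m$. The blocks are used for a pilot, for selecting a competitor, and for testing, respectively.

### 3.1. Pilot Estimation

Define
$$\mathcal C=\Big\{\beta\in\mathcal B:\Big\|\sum_{t\in\mathcal T_1}\xi_t(\beta)\Big\|_\infty\le\nu\sqrt{2mL}\Big\}.$$
If $\mathcal C$ contains no $\beta$ with $\operatorname{gap}(\beta)=0$, report $\hat p=\delta$ and stop.

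Otherwise pick any $\bar\beta\in\mathcal C$, and set $\hat{\mathcal I}=\mathcal I(\bar\beta)$ and $\hat s=|\hat{\mathcal I}|$. Let $\hat\beta$ equal $\bar\beta$ on $\hat{\mathcal I}$ and zero elsewhere. Put
$$\Omega=\frac1{6\kappa m}\sum_{t\in\mathcal T_1}[H_t(\hat\beta)]_{\hat{\mathcal I},\hat{\mathcal I}},\qquad a^2=\frac{\nu^2\hat s}{\lambda_{\min}(\Omega)},$$
$$\hat\epsilon=\nu\sup_{\beta\in\mathcal C}\|\beta-\hat\beta\|_1,\qquad \hat\eta=\sup_{\beta\in\mathcal C}\|\beta_{\hat{\mathcal I}^c}\|_1,\qquad \hat d=\sup_{\beta\in\mathcal C}\|\Omega^{1/2}[\beta-\hat\beta]_{\hat{\mathcal I}}\|.$$
If $\Omega$ is singular or $\hat\epsilon>1/4$, report $\hat p=1$ and stop.

### 3.2. Debiasing

Treat each block $k\in\{2,3\}$ separately, and relabel its periods as $t=1,\dots,m$. Put
$$A_t=\Omega^{-1/2}[H_t(\hat\beta)]_{\hat{\mathcal I},\hat{\mathcal I}}\,\Omega^{-1/2},\qquad x_0=2\hat s+\log(1/\delta),\qquad q=24a^2x_0/m.$$
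Starting from $Q_0=\mathbf I$, define
$$\gamma_t=\frac{24}{m\max(\|Q_{t-1}\|,q)},\qquad W_t=\gamma_tQ_{t-1},\qquad Q_t=Q_{t-1}-A_tW_t.\tag{3.1}$$
The matrix $Q_t$ is the fraction of the pilot's error that has not yet been removed. The step size grows as $Q_t$ shrinks, so the error decays linearly while the variance stays of order $1/m$.

With $u_S=\Omega^{-1/2}[\nabla R_S(\hat\beta)]_{\hat{\mathcal I}}$, the debiased revenues are
$$\hat R^{(k)}_S=R_S(\hat\beta)+u_S^\top\sum_{t=1}^mW_t^\top\Omega^{-1/2}[\xi_t(\hat\beta)]_{\hat{\mathcal I}}.$$
Their remainders are controlled by the observable quantities
$$\rho_k=\hat d\,\|Q_m\|+21\hat\epsilon\hat d\,\Big\|\frac1m\sum_{t=1}^mA_t\Big\|^{1/2}+10\nu\hat\eta,\qquad \omega=\bar r(\hat\epsilon^2+\nu\hat\eta).$$

### 3.3. Inferential Procedure

Select $\hat S\in\arg\max_{S\in\mathbb S}\hat R^{(2)}_S$. For $S\in\mathbb S_0$, let
$$Z_S=\sqrt m\,\Big\{\frac{\hat R^{(3)}_{\hat S}-\hat R^{(3)}_S-2\omega}{\|u_{\hat S}-u_S\|}-\rho_3\Big\},$$
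where $x/0$ means $+\infty$ if $x>0$ and $-\infty$ otherwise. The p-value is
$$\hat p=\min\Big\{1,\ \delta+F\big(\min_{S\in\mathbb S_0}Z_S\big)\Big\},\qquad F(z)=\exp\Big\{-\frac{z_+^2}{192+32az_+/\sqrt m}\Big\}.$$
The calibration is one-dimensional. It involves no multiplicity correction and no random directions.

## 4. Theory

### 4.1. Rates of the pilot estimator

The following assumptions are used for power, not for validity. Write $\mathcal I=\mathcal I(\beta^*)$, $s=|\mathcal I|$ and $\Sigma_t=\mathbb E[H_t(\beta^*)\mid\mathcal F_{t-1}]$.

**Assumption 4.1 (Approximate sparsity).** Every $\beta\in\mathcal B$ has $|\mathcal I(\beta)|\le\bar s$ and $\|\beta_{\mathcal I(\beta)^c}\|_1\le\eta$, where $\nu\eta\sqrt T\le1$.

**Assumption 4.2 (Information).** There are $\lambda>0$ and a deterministic matrix $\Sigma\succeq\lambda\mathbf I_s$ such that, almost surely for all $t<T$,
$$\Sigma\preceq[\Sigma_t]_{\mathcal I,\mathcal I}\preceq\kappa\Sigma,\qquad h^\top\Sigma_th\ge\lambda\|h\|^2\ \text{ whenever }\|h\|_0\le2\bar s.$$

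**Assumption 4.3 (Signal strength).** Let $b=C\nu\lambda^{-1}\sqrt{L/T}$. The bound $\min_{j\in\mathcal I(\beta)}|\beta_j|\ge b\sqrt{|\mathcal I(\beta)|}$ holds for $\beta=\beta^*$ and for every $\beta\in\mathcal B$ with $|\mathcal I(\beta)|>s$.

If $\bar s=s$, Assumption 4.3 restricts only $\beta^*$. Put $\chi=\nu^2s/\lambda$ and $\bar\chi=\nu^2\bar s/\lambda$. Since $\lambda\le\nu^2$, we have $\chi\ge s$.

**Lemma 4.1.** Suppose Assumptions 4.1 and 4.2 hold and $T\ge C\bar\chi^2L$. There is an event $\mathcal E_1\in\mathcal F_m$ of probability at least $1-2\delta$ on which $\beta^*\in\mathcal C$ and
$$\nu\sup_{\beta\in\mathcal C}\|\beta-\beta^*\|_1\lesssim\bar\chi\sqrt{L/T}.$$
If Assumption 4.3 also holds, then on $\mathcal E_1$ we have $\hat{\mathcal I}=\mathcal I$, $\hat\eta\le\eta$, $\hat\epsilon\le1/4$ and
$$\hat\epsilon\lesssim\chi\sqrt{L/T},\qquad \hat d\lesssim\sqrt{\chi L/T},\qquad \Sigma/(24\kappa)\preceq\Omega\preceq\Sigma/2.$$

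The proof is in Section S.2.1.

### 4.2. Testing Validity and Power

**Theorem 4.2 (Validity).** For every design, terminal context, $\mathbb S_0$ and $\mathcal B$, and every $\beta^*\in\mathcal B$ satisfying $H_0$,
$$\mathbb P_{\beta^*}(\hat p\le\alpha)\le\alpha\qquad\text{for all }\alpha\in(0,1).$$

The proof is in Section S.1.1.

Fix an assortment $S^*$ that is optimal at $\beta^*$. For $\Delta>0$, put
$$\Delta_S=R_{S^*}(\beta^*)-R_S(\beta^*),\qquad g_S=[\nabla R_S(\beta^*)]_{\mathcal I},\qquad x_S=\frac{\Sigma^{-1/2}(g_S-g_{S^*})}{\Delta+\Delta_S}.$$
Then $\mathfrak w(\Delta)=\mathbb E\max_Sx_S^\top Z$, as in (1.2). Let $\mathfrak d(\Delta)=\max_S\|x_S\|$. Since $x_{S^*}=0$, we have $\mathfrak d\le\sqrt{2\pi}\,\mathfrak w$.

**Theorem 4.3 (Power).** Suppose Assumptions 4.1–4.3 hold and $T\ge C(\bar\chi^2L+\chi^3L^2)$. Let $\alpha\in[2\delta,1)$, $\alpha'\in(0,1)$ and $\ell=\log\{2/(\alpha\alpha')\}$. Suppose
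$$\sqrt T\ge C\{\mathfrak w(\Delta)+\mathfrak d(\Delta)\sqrt\ell\},\qquad \Delta\ge C\bar r\,(\chi^2L/T+\nu\eta).\tag{4.1}$$
Then, for every $\mathbb S_0$ with $\operatorname{gap}(\beta^*)\ge\Delta$,
$$\mathbb P_{\beta^*}(\hat p\le\alpha)\ge1-\alpha'-8\delta.$$

The proof is in Section S.1.2.

To compare with [1], note that our $s$ is their $s_*$, and write $s_0=\|\beta^*\|_0$. Let $\mathcal N$ be the union of their two sets of near-maximizers. Put $N=|\mathcal N|$ and $\sigma_T=\max_{S\in\mathcal N}\|g_S\|$.

**Corollary 4.4.** Suppose the data come from the policy of [1] and the conditions of [1, Theorem 4.5] hold, with $\eta$ an upper bound on the weak tail that satisfies their restriction on it. Let $\mathcal B$ consist of the vectors satisfying [1, Assumption 4.5] with at most $s_0$ effective coordinates and weak tail at most $\eta$. Take $\kappa=3$ and $\delta=1/T$, and fix $\alpha,\alpha'\in(0,1)$.

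The test $\{\hat p\le\alpha\}$ has level $\alpha$. For large $T$, with probability $1-O(T^{-1})$ over the terminal context, its power is at least $1-\alpha'-8/T$ whenever
$$\operatorname{gap}(\beta^*)\ge C\sigma_T\sqrt{\frac{\min(s,\log N)+\ell}{T\underline\lambda}}.\tag{4.2}$$

The proof is in Section S.1.3.

**Remark 4.1.** For fixed error probabilities, (1.1) implies (4.2). The improvement is unbounded when $\log N=o(s)$, and it is a factor $\sqrt s$ when $N$ is bounded. The burn-in is also shorter. For fixed $\nu$ and $\lambda$, and $\bar s=s$, it is of order $s^3L^2$, whereas [1] requires at least $s^4\log^3(Tp)$.

**Remark 4.2.** Computing the suprema over $\mathcal C$ is a combinatorial problem in general. The proof of Theorem 4.2 uses them only as bounds on the corresponding norms of $\beta^*-\hat\beta$ that hold with probability $1-\delta$. If the first stopping rule is omitted, any pilot with such bounds can be substituted without losing validity.

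### 4.3. Optimality

Write $\beta_\theta=\beta^*+\Sigma^{-1/2}\theta$ for $\theta\in\mathbb R^{\mathcal I}$, and let $\mathcal U=\{\beta_\theta:\|\theta\|^2\le s/T\}$.

**Theorem 4.5 (Lower bound).** For $\varepsilon\in(0,1)$, there is $c=c(\kappa,\varepsilon)>0$ with the following property. Fix any terminal context, feasible family, $\beta^*$ and design such that $[\Sigma_t]_{\mathcal I,\mathcal I}\preceq\kappa\Sigma$ almost surely for all $t<T$, where $\Sigma\succeq\lambda\mathbf I_s$. Suppose
$$T\ge144\chi s,\qquad \Delta\ge4\bar r\chi s/T,\qquad T\le c\,\mathfrak w(\Delta)^2.$$
Then there is a family $\mathbb S_0$ such that every test $\phi$ satisfies
$$\sup_{\beta\in\mathcal U:\ \operatorname{gap}(\beta)=0}\mathbb E_\beta\phi\ +\sup_{\beta\in\mathcal U:\ \operatorname{gap}(\beta)\ge\Delta}\mathbb E_\beta(1-\phi)\ \ge\ 1-\varepsilon.$$

The proof is in Section S.1.4.

**Remark 4.3.** Let $\Theta$ be a set of parameters on which the assumptions hold with common constants, and let $\mathfrak w_\Theta$ be the supremum of $\mathfrak w(\Delta)$ over $\Theta$. Assume the burn-in conditions and floors on $\Delta$ of both theorems.

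- If $T\ge C\ell\,\mathfrak w_\Theta^2$, our test detects the gap $\Delta$ uniformly over $\Theta$, for every $\mathbb S_0$.
- If $T<c\,\mathfrak w_\Theta^2$, some $\mathbb S_0$ defeats every test on the $\sqrt{s/T}$-enlargement of $\Theta$.

The enlargement preserves supports and weak tails, and it changes the thresholds in Assumptions 4.2 and 4.3 by at most constant factors. The lower bound holds even for tests that know $\mathcal I$.

**Remark 4.4.** The dependence on $s$ and $N$ in (4.2) cannot be improved. Take singleton assortments with equal revenues, $\Sigma=\lambda\mathbf I$, and $\beta^*$ constant on $\mathcal I$ and zero elsewhere, with $s$ even. Let the terminal features on $\mathcal I$ be $N$ balanced sign vectors at mutual Hamming distance at least $s/4$. Such vectors exist whenever $\log N$ is at most a small multiple of $s$. All assortments tie, and Sudakov's inequality gives $\mathfrak w(\Delta)\gtrsim\sigma_T\sqrt{\log N}/(\Delta\sqrt\lambda)$.

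The last result covers the case where Assumption 4.3 fails.

**Proposition 4.6.**

(i) Under Assumptions 4.1 and 4.2 and $T\ge C\bar\chi^2L$, we have $\mathbb P_{\beta^*}(\hat p=\delta)\ge1-2\delta$ whenever $\operatorname{gap}(\beta^*)\ge C\bar r\bar\chi\sqrt{L/T}$.

(ii) Let $\varepsilon\in(0,1)$ and $\vartheta=2\{\log(1+\varepsilon^2p/\bar s^2)/T\}^{1/2}$, and suppose $\bar s\vartheta\le1$. There is a two-product instance with $\nu=1$ that satisfies Assumption 4.2, with $\lambda=1/6$ and $\kappa=3/2$, on $\{\|\beta\|_0\le\bar s,\ \|\beta\|_1\le1\}$. On this class, every test of $\operatorname{gap}=0$ against $\operatorname{gap}\ge\bar r\bar s\vartheta/6$ has worst-case error probabilities summing to at least $1-\varepsilon$.

The proof is in Section S.1.5. For $p\ge\bar s^3$ and fixed $\delta$ and $\varepsilon$, both rates are of order $\bar r\bar s\sqrt{\log p/T}$.

## 5. Conclusion

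Structural properties of an optimal assortment can be tested at a guaranteed finite-sample level under any adaptive policy. The cost of testing all such properties at a given context is the squared Gaussian width $\mathfrak w(\Delta)^2$.

Three limitations remain. The lower bound is for the hardest property at each context, and a particular property may be easier. We do not show that the burn-in or the floor in (4.1) is sharp. The numerical constants in $\hat p$ are conservative, and we make no claim about its power at small horizons.

## S.1. Proofs of Main Theorems

We first record two elementary facts. Replacing $\beta$ by $\beta+h$ changes each choice probability by a factor of at most $e^{2\nu\|h\|_1}$. Since a variance is the minimal second moment about a point,
$$e^{-2\nu\|h\|_1}H_t(\beta)\preceq H_t(\beta+h)\preceq e^{2\nu\|h\|_1}H_t(\beta),\qquad h^\top H_t(\beta)h\le\nu^2\|h\|_1^2.\tag{S.1}$$
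The first and second derivatives of $R_S$ are a covariance and a third mixed central moment of the chosen revenue and features. Hence
$$|h^\top\nabla R_S|\le\bar r\nu\|h\|_1,\qquad |h^\top\nabla^2R_S\,h'|\le2\bar r\nu^2\|h\|_1\|h'\|_1.\tag{S.2}$$

We also use the following standard results. Here $X\subset\mathbb R^s$ is finite and contains $0$. It has width $w=\mathbb E\max_{x\in X}x^\top Z$ and radius $d=\max_{x\in X}\|x\|$.

**(T1)** [18] If a martingale $M$ has increments bounded by $B$ and predictable variation at most $V$, then $\mathbb P(M\ge y)\le\exp\{-y^2/(2V+2By/3)\}$ for $y\ge0$.

**(T2)** [16, Theorem 2.10.1] There are nested partitions $\mathcal P_l$ of $X$, with $|\mathcal P_0|=1$ and $|\mathcal P_l|\le2^{2^l}$, such that $\sum_l2^{l/2}\operatorname{diam}E_l(x)\le C_0w$ for every $x$. Here $E_l(x)$ is the cell containing $x$, and $C_0\ge1$ is absolute.

**(T3)** [17, Sections 8.5–8.6] Suppose $\mathbb P(|u^\top Y|>z)\le2e^{-z^2/K^2}$ for all unit $u$ and all $z\ge0$. Then, with probability at least $1-2e^{-z^2}$, $\max_{x\in X}|x^\top Y|$ is at most an absolute constant times $K(w+zd)$.

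**(T4)** [17, 19] We have $\mathbb P(\max_{x\in X}x^\top Z\le w-z)\le e^{-z^2/(2d^2)}$. For closed $G$, we have $\mathbb E\,e^{\operatorname{dist}(Z,G)^2/4}\le1/\mathbb P(Z\in G)$.

**(T5)** [17] The unit sphere of $\mathbb R^s$ has a $1/2$-net of at most $5^s$ points. Maximizing over it computes a vector norm or an operator norm within a factor of 2.

The next two lemmas are proved in Section S.2.

**Lemma S.1.** The recursion (3.1) always satisfies
$$\|W_t\|\le\frac{24}m,\qquad \sum_tW_t^\top A_tW_t\preceq\frac{48}m\mathbf I,\qquad \sum_tW_t^\top A_t=\mathbf I-Q_m^\top.$$
If $\mathbb E[A_t\mid\mathcal F_{t-1}]\succeq\mathbf I$ throughout the block, then $\|Q_m\|\le q$ with conditional probability at least $1-\delta$.

**Lemma S.2.** Let $\mathcal E_0\in\mathcal F_m$ be the event that $\beta^*\in\mathcal C$ and the procedure does not stop in Section 3.1. For block $k$, let $M_k=\sum_tW_t^\top\Omega^{-1/2}[\xi_t(\beta^*)]_{\hat{\mathcal I}}$. On $\mathcal E_0$, for all $S$,
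$$\hat R^{(k)}_S-R_S(\beta^*)=u_S^\top(M_k+e_k)+\omega_S,\qquad \|e_k\|\le\rho_k,\quad|\omega_S|\le\omega.\tag{S.3}$$
Moreover, on $\mathcal E_0$, every $\mathcal F_{(k-1)m}$-measurable unit vector $u$ satisfies
$$\mathbb P(\sqrt m\,u^\top M_k\ge z\mid\mathcal F_{(k-1)m})\le F(z).\tag{S.4}$$

### S.1.1. Proof of Theorem 4.2 (Validity)

Given $\mathcal G_t$, each coordinate of $\xi_t(\beta^*)$ is centered and lies in an interval of length $2\nu$. The Azuma–Hoeffding inequality and a union bound give $\mathbb P(\beta^*\notin\mathcal C)\le\delta$.

Since $\hat p\ge\delta$, we may assume $\alpha\ge\delta$. Under $H_0$, fix an optimal assortment $S^\circ\in\mathbb S_0$. If $\beta^*\in\mathcal C$, the first stopping rule does not apply, and the second gives $\hat p=1$. It remains to consider $\mathcal E_0$.

Put $u=u_{\hat S}-u_{S^\circ}$, which is $\mathcal F_{2m}$-measurable. Since $R_{\hat S}(\beta^*)\le R_{S^\circ}(\beta^*)$, (S.3) gives
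$$\hat R^{(3)}_{\hat S}-\hat R^{(3)}_{S^\circ}-2\omega\le u^\top M_3+\|u\|\rho_3.$$
If $u=0$, then $Z_{S^\circ}=-\infty$. Otherwise $Z_{S^\circ}\le\sqrt m\,u^\top M_3/\|u\|$. By (S.4) and the monotonicity of $F$,
$$\mathbb P(\mathcal E_0,\ \hat p\le\alpha)\le\mathbb P\{\mathcal E_0,\ F(Z_{S^\circ})\le\alpha-\delta\}\le\alpha-\delta.$$
Adding $\mathbb P(\beta^*\notin\mathcal C)$ completes the proof. ∎

### S.1.2. Proof of Theorem 4.3 (Power)

Work on the event $\mathcal E_1$ of Lemma 4.1. If the first stopping rule applies, then $\hat p=\delta\le\alpha$. The second does not apply, so we may assume $\mathcal E_0$ holds. We have $a^2\le24\kappa\chi$ and $x_0\le3\chi L$. Also $\frac12H_t(\beta^*)\preceq H_t(\hat\beta)\preceq2H_t(\beta^*)$ by (S.1).

*Step 1: the remainders.* Since $\Omega\preceq\Sigma/2$, we have $\mathbb E[A_t\mid\mathcal F_{t-1}]\succeq\mathbf I$. By Lemma S.1, outside probability $2\delta$, both blocks have $\|Q_m\|\le q\lesssim\chi^2L/m$.

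By (S.9) in Section S.2.1, outside a further probability $2\delta$, both blocks have $\|m^{-1}\sum_tA_t\|\lesssim1$. Lemma 4.1 and $T\ge C\chi^3L^2$ now give
$$\sqrt m\,\rho_k\lesssim\frac{\chi^{5/2}L^{3/2}}m+\frac{\chi^{3/2}L}{\sqrt m}+\nu\eta\sqrt m\lesssim1,\qquad \omega\lesssim\bar r\Big(\frac{\chi^2L}m+\nu\eta\Big).$$

*Step 2: the martingales.* For $0\le z\le\sqrt m/a$, we have $F(z)\le e^{-z^2/224}$. Let $z_0=\sqrt{224x_0}$. The lower bound on $T$ ensures $2z_0\le\sqrt m/a$.

By (S.4) and (T5), $\sqrt m\|M_k\|\le2z_0$ for both $k$, outside probability $2\delta$. Conditionally on $\mathcal F_m$, the truncated vector
$$\sqrt m\,\Sigma^{1/2}\Omega^{-1/2}M_k\,\mathbb 1\{\sqrt m\|M_k\|\le2z_0\}$$
satisfies the hypothesis of (T3) with $K\lesssim1$. This uses (S.4) for deviations up to $2z_0$, the truncation beyond that, and $\|\Sigma^{1/2}\Omega^{-1/2}\|^2\le24\kappa$. Outside a further probability $\alpha'$, it follows that
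$$\max_k\max_S|x_S^\top\Sigma^{1/2}\Omega^{-1/2}M_k|\lesssim(\mathfrak w+\mathfrak d\sqrt\ell)/\sqrt m.$$

*Step 3: the contrasts.* By (S.2),
$$u_S-u_{S^*}=(\Delta+\Delta_S)\,\Omega^{-1/2}\Sigma^{1/2}x_S+f_S,\qquad \|f_S\|\le4\bar r\hat\epsilon a.$$
In particular, $\|f_S\|z_0/\sqrt m\lesssim\bar r\chi^2L/m$. Let $z_\alpha=\sqrt{224\log(2/\alpha)}$, which is at most $z_0$. Define
$$V_S=\max_k|(u_S-u_{S^*})^\top M_k|+\|u_S-u_{S^*}\|\Big(2\max_k\rho_k+\frac{z_\alpha}{\sqrt m}\Big)+2\omega.$$
Steps 1 and 2 give
$$V_S\lesssim(\Delta+\Delta_S)\frac{\mathfrak w+\mathfrak d\sqrt\ell}{\sqrt m}+\bar r\Big(\frac{\chi^2L}m+\nu\eta\Big).$$
By (4.1), $V_S\le(\Delta+\Delta_S)/10$ for every $S\in\mathbb S$.

*Step 4: rejection.* By (S.3),
$$0\le\hat R^{(2)}_{\hat S}-\hat R^{(2)}_{S^*}\le-\Delta_{\hat S}+V_{\hat S},$$
so $\Delta_{\hat S}\le\Delta/9$. Every $S\in\mathbb S_0$ has $\Delta_S\ge\Delta$. Therefore
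$$\begin{aligned}
\hat R^{(3)}_{\hat S}-\hat R^{(3)}_S-2\omega-\|u_{\hat S}-u_S\|\Big(\rho_3+\frac{z_\alpha}{\sqrt m}\Big)
&\ge\Delta_S-\Delta_{\hat S}-V_S-V_{\hat S}\\
&\ge0.9\Delta_S-1.1\Delta_{\hat S}-0.2\Delta>0.
\end{aligned}$$
Thus $Z_S\ge z_\alpha$ for all $S\in\mathbb S_0$, and $\hat p\le\delta+\alpha/2\le\alpha$. The excluded events have total probability at most $\alpha'+8\delta$. ∎

### S.1.3. Proof of Corollary 4.4

The level follows from Theorem 4.2. In the notation of [1], the hypotheses include
$$\tau\le\frac{c\underline\lambda^2}{C_n\nu^4s_0^2},\qquad \eta\le\frac{c\sigma_T\sqrt{\underline\lambda}}{\bar\mu\nu^3\sqrt{sT}},\qquad T\ge C\frac{C_n^2\nu^6s_0^2s^2\log^2(Tp)}{\underline\lambda^4}\Big\{\log(Tp)\vee\frac{\bar\mu^2\nu^4s}{\sigma_T^2\underline\lambda}\Big\}.$$
Here $c$ is small, $C_n\ge\nu$, and the population information satisfies $\Sigma^*\succeq\underline\lambda\mathbf I$. With probability $1-O(T^{-1})$, we have $\bar r\le2\bar\mu$.

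We use one result of [1], namely their Remark 4.1, proved with their Claim S.3.1. It states that under their policy,
$$\|\Sigma_t-\Sigma^*\|_{\max}\lesssim C_n\nu^2\tau+\nu^2/T.$$
The right side is at most a small multiple of $\underline\lambda/s_0$. Hence Assumption 4.2 holds with $\bar s=s_0$, $\lambda=\underline\lambda/2$, $\Sigma=\Sigma^*_{\mathcal I,\mathcal I}/2$ and $\kappa=3$.

Assumption 4.3 is their beta-min condition. Since $\sigma_T\le2\bar\mu\nu\sqrt s$ and $\underline\lambda\le\nu^2$, the bound on $\eta$ gives
$$\nu\eta\sqrt T\le1,\qquad \bar r\nu\eta\lesssim\sigma_T/\sqrt{T\lambda}.$$
The two terms in the bound on $T$ give, respectively, our burn-in condition and $\bar r\chi^2L/T\lesssim\sigma_T/\sqrt{T\lambda}$. Thus (4.2) implies the second part of (4.1) for $\Delta=\operatorname{gap}(\beta^*)$.

By its definition, $\mathcal N$ contains every $S$ with $\Delta_S\le18\nu s\bar\mu\sqrt{\log T/(T\underline\lambda)}$. Outside $\mathcal N$, (S.2) therefore gives $\|x_S\|\lesssim\sqrt{T/(s\log T)}$. Inside $\mathcal N$, we have $\|x_S\|\le2\sigma_T/(\Delta\sqrt\lambda)$.

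The width of $N$ vectors of norm at most $d$ in $\mathbb R^s$ is at most $d\sqrt{\min(s,2\log N)}$. Hence
$$\mathfrak w+\mathfrak d\sqrt\ell\lesssim\frac{\sigma_T\sqrt{\min(s,\log N)+\ell}}{\Delta\sqrt\lambda}+\sqrt{\frac{T\ell}{\log T}}.$$
For large $T$, (4.2) gives the first part of (4.1), and Theorem 4.3 applies. ∎

### S.1.4. Proof of Theorem 4.5 (Lower bound)

The idea is to build a random family $\mathbb S_0$ with two properties. It is rich enough that conditioning the optimizer to lie in it barely changes the law of the data. Yet it has only a fraction of the Gaussian width of $\mathbb S$.

Let $\mathbb B=\{\theta:\|\theta\|^2\le s/T\}$. Let $P_\theta$ be the law of the data $Y$ under $\beta_\theta$.

*Step 1: two local estimates.* We have $\nu\|\Sigma^{-1/2}\theta\|_1\le\sqrt\chi\,\|\theta\|$. By (S.2) and $\Delta\ge4\bar r\chi s/T$, every $\theta\in\mathbb B$ and $S\in\mathbb S$ satisfy
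$$\big|R_S(\beta_\theta)-R_{S^*}(\beta_\theta)-(\Delta+\Delta_S)\,x_S^\top\theta+\Delta_S\big|\le\Delta/2.\tag{S.5}$$

Take $\theta,\theta'\in\mathbb B$ and $h=\beta_\theta-\beta_{\theta'}$. Under $P_{\theta'}$, given $\mathcal G_t$, the likelihood ratio of period $t$ has second moment
$$\exp\{\psi_t(\beta_{\theta'}+2h)-2\psi_t(\beta_{\theta'}+h)+\psi_t(\beta_{\theta'})\}.$$
Since $T\ge144\chi s$, the segment from $\beta_{\theta'}$ to $\beta_{\theta'}+2h$ stays within $\ell_1$-distance $1/(4\nu)$ of $\beta^*$. By (S.1), the exponent is at most $2h^\top H_t(\beta^*)h$, which is at most 1.

The second moment is thus at most $1+4h^\top H_t(\beta^*)h$. Its conditional mean given $\mathcal F_{t-1}$ is at most $1+4\kappa\|\theta-\theta'\|^2$. Iterating over $t$ and then applying Cauchy–Schwarz gives, for every event $B$,
$$\int\Big(\frac{dP_\theta}{dP_{\theta'}}\Big)^2dP_{\theta'}\le e^{4\kappa T\|\theta-\theta'\|^2},\qquad P_\theta(B)\le P_{\theta'}(B)^{1/2}e^{2\kappa T\|\theta-\theta'\|^2}.\tag{S.6}$$

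*Step 2: constants.* Put $\varepsilon_0=\varepsilon/5$, $\zeta=1/(48C_0)$ and $\iota_l=\zeta^22^l$. Choose $l_0$ so that $\iota_{l_0}\ge1$ and
$$\sum_{l\ge l_0}\{8(2/e)^{2^l}+2e^{-\iota_l/4}\}\le\varepsilon_0^2.\tag{S.7}$$
Choose $c_1>0$ so that $4c_1\sqrt{\iota_{l_0}}\le1/8$ and $e^{-1/(32c_1^2)}\le\varepsilon_0$. The constant $c$ is chosen last, and is sufficiently small.

*Step 3: the case $\mathfrak d>c_1\mathfrak w$.* Pick $S$ with $\|x_S\|=\mathfrak d$. Set $\theta=2x_S/\mathfrak d^2$ and $\mathbb S_0=\{S^*\}$. Then $T\|\theta\|^2\le4c/c_1^2$, so $\theta\in\mathbb B$ for small $c$.

The point $\beta^*$ is null, and (S.5) gives $\operatorname{gap}(\beta_\theta)\ge\Delta$. By (S.6), the total variation distance between $P_0$ and $P_\theta$ is at most $\varepsilon$ for small $c$. This proves the theorem in this case. From now on, assume $\mathfrak d\le c_1\mathfrak w$.

*Step 4: the data carry little information about the optimizer at each scale.* Let $\varsigma=4/\mathfrak w$, so that $T\varsigma^2\le16c$. Let $\pi$ be the law $N(0,\varsigma^2\mathbf I_s)$ conditioned on $\mathbb B$. By Markov's inequality, $\mathbb B$ has Gaussian probability at least $1-16c\ge1/2$.

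Draw $\theta\sim\pi$ and then $Y\sim P_\theta$. Let $U$ be an optimal assortment at $\beta_\theta$, with ties broken in a fixed order.

Apply (T2) to $\{x_S\}$ and regard the $\mathcal P_l$ as partitions of $\mathbb S$. Choose $l_1\ge l_0$ with $2^{2^{l_1}}\ge|\mathbb S|$, and replace the partitions from level $l_1$ onward by singletons. This does not increase any diameter. Let $U_l$ be the cell of $\mathcal P_l$ containing $U$.

Write $f(y)$ for the marginal density of $Y$ with respect to $P_0$. For a cell $E\in\mathcal P_l$ of positive probability, write $f(y\mid E)$ for the density given $U\in E$. Put
$$B_E=\{y:f(y\mid E)>e^{\iota_l}f(y)\}.$$
The marginal probability of $B_E$ is at most $e^{-\iota_l}$. By Markov's inequality, the closed set
$$G_E=\{\theta'\in\mathbb B:P_{\theta'}(B_E)\le2e^{-\iota_l}\}$$
has $\pi$-measure at least $1/2$, and hence Gaussian measure at least $1/4$. By (T4),
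$$\pi\{\operatorname{dist}(\theta,G_E)>2\varsigma2^{l/2}\}\le8e^{-2^l}.$$
For every other $\theta\in\mathbb B$, (S.6) gives
$$P_\theta(B_E)\le\sqrt2\exp(-\iota_l/2+128\kappa c\,2^l)\le2e^{-\iota_l/4},$$
provided $512\kappa c\le\zeta^2$. Consequently,
$$\mathbb P(U_l=E,\ Y\in B_E)\le8e^{-2^l}+2e^{-\iota_l/4}\,\mathbb P(U_l=E).$$
Summing over cells and levels, and using (S.7), we obtain
$$\mathbb P\{Y\in B_{U_l}\text{ for some }l_0\le l\le l_1\}\le\varepsilon_0^2.\tag{S.8}$$

*Step 5: a random tree.* Let $N_l=\lceil e^{2\iota_l}\rceil$. Give a root $N_{l_0}$ children, labelled by independent copies of $U_{l_0}$. For $l_0<l\le l_1$, give each node at level $l-1$ with label $E$ a set of $N_l$ children. Label them independently from the law of $U_l$ given $U_{l-1}=E$.

The leaves are labelled by assortments. Let $\mathbb S_0$ be the set of leaf labels. Let $\pi_0$ be the average over leaves of $\pi(\cdot\mid U=\text{label})$. Every $\theta$ drawn from $\pi_0$ satisfies the null. The corresponding data density $f_0$ is the average over leaves of $f(\cdot\mid\text{label})$.

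We show that $f_0$ is close to $f$. Fix $y$ and set
$$\varphi(U)=f(y\mid U)\,\mathbb 1\{y\notin B_{U_l}\text{ for all }l_0\le l\le l_1\}.$$
Let $f_1(y)$ be the average of $\varphi$ over the leaves. Each leaf label has the law of $U$. Hence $\mathbb Ef_0=f$, and $\mathbb E\int(f_0-f_1)\le\varepsilon_0^2$ by (S.8).

Two leaves whose last common ancestor is the root have independent labels. The proportion of ordered pairs whose last common ancestor is at level $l$ is at most $1/N_l$. Such a pair is conditionally i.i.d. given the ancestor's label, and
$$\mathbb E[\varphi\mid U_l]\le f(y\mid U_l)\,\mathbb 1\{y\notin B_{U_l}\}\le e^{\iota_l}f(y).$$
The covariance of the pair is therefore at most $\mathbb E\{\mathbb E[\varphi\mid U_l]^2\}\le e^{\iota_l}f(y)^2$. It follows that
$$\operatorname{Var}f_1(y)\le f(y)^2\sum_{l\ge l_0}e^{-\iota_l}\le\varepsilon_0^2f(y)^2.$$
Thus $\mathbb E\int|f_0-f|\le\varepsilon_0+2\varepsilon_0^2\le2\varepsilon_0$. Fix a tree for which the total variation distance between $f_0$ and $f$ is at most $\varepsilon_0$.

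*Step 6: the tree has small width.* Level $l$ has at most $\prod_{j=l_0}^lN_j\le e^{6\iota_l}$ nodes. Represent each node by $x_S$ for some $S$ in its cell, and represent the root by $0$. Call the difference between the representatives of a node and its parent a *link*.

A union bound shows that, outside Gaussian probability $\sum_le^{6\iota_l-8\iota_l}\le\varepsilon_0^2$, every link $e$ into level $l$ satisfies $e^\top Z\le4\sqrt{\iota_l}\,\|e\|$. The first link on a path has norm at most $\mathfrak d$. Each later link has norm at most the diameter of the parent's cell. Summing along paths and using (T2),
$$\max_{S\in\mathbb S_0}x_S^\top Z\le4\sqrt{\iota_{l_0}}\,\mathfrak d+4\sqrt2\,\zeta C_0\mathfrak w\le\mathfrak w/4.$$
By (T4), $\max_{S\in\mathbb S}x_S^\top Z\ge3\mathfrak w/4$ outside probability $\varepsilon_0$.

Take $\theta=\varsigma Z$ and condition on $\mathbb B$. With $\pi$-probability at least $1-4\varepsilon_0$,
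$$\max_{S\in\mathbb S_0}x_S^\top\theta\le1,\qquad \max_{S\in\mathbb S}x_S^\top\theta\ge3.$$
By (S.5), $R_S(\beta_\theta)-R_{S^*}(\beta_\theta)$ is then at most $3\Delta/2$ on $\mathbb S_0$, and at least $5\Delta/2$ for some $S\in\mathbb S$. Hence $\operatorname{gap}(\beta_\theta)\ge\Delta$.

For any test $\phi$, the sum of the two suprema in the theorem is therefore at least
$$\int\phi f_0+\int(1-\phi)f-4\varepsilon_0\ge1-5\varepsilon_0=1-\varepsilon.\qquad∎$$

### S.1.5. Proof of Proposition 4.6

(i) By (S.2), $|\operatorname{gap}(\beta)-\operatorname{gap}(\beta^*)|\le2\bar r\nu\|\beta-\beta^*\|_1$. On $\mathcal E_1$, Lemma 4.1 shows that $\mathcal C$ contains no null parameter, so $\hat p=\delta$.

(ii) Offer one product per period. For $t<T$, let both products share a feature vector $v_t$, drawn independently and uniformly from $\{\pm1\}^p$. The logistic derivative lies in $[1/6,1/4]$ on $[-1,1]$, which gives Assumption 4.2.

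Let $v_{T1}=(1,\dots,1)$, $v_{T2}=0$, $r_{T1}=r_{T2}=\bar r$ and $\mathbb S_0=\{\{2\}\}$. Then $\beta=0$ is null. For $|J|=\bar s$, the vector $\beta_J=\vartheta\mathbb 1_J$ has gap at least $\bar r\bar s\vartheta/6$.

Under $\beta=0$, the product of the one-period likelihood ratios for $J$ and $J'$ has mean
$$1+\mathbb E\{\tanh(v^\top\beta_J/2)\tanh(v^\top\beta_{J'}/2)\}.$$
Given $X=\sum_{j\in J\cap J'}v_j$, the two factors are independent. Their conditional means are odd and $(\vartheta/2)$-Lipschitz in $X$. The display is therefore at most $1+\vartheta^2|J\cap J'|/4$.

Take $J$ and $J'$ independent and uniform. Hypergeometric exponential moments are bounded by binomial ones [20, Theorem 4]. The likelihood ratio of the uniform mixture thus has second moment at most
$$\mathbb E\,e^{T\vartheta^2|J\cap J'|/4}\le\Big\{1+\frac{\bar s}p\big(e^{T\vartheta^2/4}-1\big)\Big\}^{\bar s}\le e^{\varepsilon^2}.$$
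The total variation distance from the null is at most $\frac12(e^{\varepsilon^2}-1)^{1/2}\le\varepsilon$. ∎

## S.2. Proofs of Technical Results

### S.2.1. Proof of Lemma 4.1

The entries of $H_t$ lie in $[-\nu^2,\nu^2]$. By Azuma–Hoeffding, each block satisfies
$$\Big\|\sum_{t\in\mathcal T_k}\{H_t(\beta^*)-\Sigma_t\}\Big\|_{\max}\le2\nu^2\sqrt{mL}$$
with probability at least $1-\delta$. Write $H^{(k)}=\sum_{t\in\mathcal T_k}H_t(\beta^*)$. Since $T\ge C\bar\chi^2L$, this event implies
$$h^\top H^{(k)}h\ge\tfrac12m\lambda\|h\|^2\ \text{ for }\|h\|_0\le2\bar s,\qquad \tfrac12m\Sigma\preceq[H^{(k)}]_{\mathcal I,\mathcal I}\preceq\tfrac32\kappa m\Sigma.\tag{S.9}$$
Let $\mathcal E_1$ be the intersection of this event for $k=1$ with $\{\beta^*\in\mathcal C\}$. Write $H=H^{(1)}$ and $\mu=\nu\sqrt{2mL}$.

For $\beta\in\mathcal C$, put
$$h=\beta-\beta^*,\qquad y=\|h\|_1,\qquad J=\mathcal I\cup\mathcal I(\beta),\qquad s'=\max(s,|\mathcal I(\beta)|).$$
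Both $\beta$ and $\beta^*$ satisfy the score constraint. By (S.1),
$$2\mu y\ge\int_0^1\sum_{t\in\mathcal T_1}h^\top H_t(\beta^*+xh)h\,dx\ge h^\top Hh\int_0^1e^{-2\nu yx}dx\ge\frac{h^\top Hh}{1+2\nu y}.$$
Since $\|h_{J^c}\|_1\le2\eta$, we have $h_{J^c}^\top Hh_{J^c}\le4$. Together with (S.9), this gives
$$\tfrac12m\lambda\|h_J\|^2\le h_J^\top Hh_J\le2h^\top Hh+8\le4\mu y(1+2\nu y)+8.\tag{S.10}$$

Now $y^2\le4s'\|h_J\|^2+8\eta^2$ and $\eta^2\le1/(m\lambda)$. The lower bound on $T$ gives $64s'\mu\nu/(m\lambda)\le1/2$. Substituting (S.10) therefore yields
$$y^2\lesssim\frac{s'(\mu y+1)}{m\lambda},\qquad\text{so}\qquad y\lesssim\frac{s'\nu}\lambda\sqrt{\frac Lm}.$$
This proves the first claim. Returning to (S.10), we also get
$$h_J^\top Hh_J\lesssim\frac{s'\nu^2L}\lambda,\qquad \|h_J\|\lesssim\frac\nu\lambda\sqrt{\frac{s'L}m}.\tag{S.11}$$

Under Assumption 4.3, (S.11) gives $\|h_J\|+\eta<b\sqrt{s'}$. Suppose $\mathcal I(\beta)\ne\mathcal I$. If $|\mathcal I(\beta)|\le s$, pick $j\in\mathcal I\setminus\mathcal I(\beta)$. Otherwise pick $j\in\mathcal I(\beta)\setminus\mathcal I$. In either case $|h_j|\ge b\sqrt{s'}-\eta$, a contradiction.

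Hence $\mathcal I(\beta)=\mathcal I$ and $s'=s$ throughout $\mathcal C$. This gives $\hat{\mathcal I}=\mathcal I$ and $\hat\eta\le\eta$. The triangle inequality gives $\hat\epsilon\lesssim\chi\sqrt{L/T}$, which is at most $1/4$ for large $C$.

The bounds on $\Omega$ follow from (S.1) and (S.9). Finally, $\Omega\preceq H_{\mathcal I,\mathcal I}/(3\kappa m)$, so (S.11) and the triangle inequality bound $\hat d$. ∎

### S.2.2. Proof of Lemma S.1

The bound on $\|W_t\|$ and the identity for $\sum_tW_t^\top A_t$ follow directly from (3.1). By (S.1), $\|A_t\|\le a^2$, so $\gamma_t\|A_t\|\le1/x_0\le1$.

For a unit vector $u$, put $y_t=Q_tu=(\mathbf I-\gamma_tA_t)y_{t-1}$. Then
$$\|y_t\|^2\le\|y_{t-1}\|^2-\gamma_t\,y_{t-1}^\top A_ty_{t-1}.\tag{S.12}$$
In particular, $\|y_t\|$ and $\|Q_t\|$ are nonincreasing. Since $\gamma_t\|y_{t-1}\|\le24/m$,
$$u^\top W_t^\top A_tW_tu\le\gamma_t(\|y_{t-1}\|^2-\|y_t\|^2)\le\frac{48}m(\|y_{t-1}\|-\|y_t\|).$$
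Summing over $t$ proves the variance bound.

Now assume $\mathbb E[A_t\mid\mathcal F_{t-1}]\succeq\mathbf I$. Then $a\ge1$, so $\gamma_t\le1$. Let $n_t$ be the direction of $y_{t-1}$, or a fixed unit vector if $y_{t-1}=0$. Put
$$X_t=\gamma_t\,n_t^\top A_tn_t\in[0,1/x_0],\qquad \Gamma_t=\sum_{i\le t}\gamma_i.$$
We have $\mathbb E[X_t\mid\mathcal F_{t-1}]\ge\gamma_t$, and $e^{-x}\le1-x/2$ on $[0,1]$. Hence $\exp\{x_0(\Gamma_t/2-\sum_{i\le t}X_i)\}$ is a supermartingale. By Ville's inequality, with probability at least $1-e^{-x_0}$,
$$\sum_{i\le t}X_i\ge\Gamma_t/2-1\qquad\text{for all }t.$$
On this event, (S.12) gives $\|y_t\|^2\le e^{1-\Gamma_t/2}$.

Take a union bound over the net in (T5). With probability at least $1-5^{\hat s}e^{-x_0}\ge1-\delta$, we have $\|Q_t\|\le4e^{-\Gamma_t/4}$ for all $t$.

Suppose that $\|Q_m\|>q$ on this event. Then $\gamma_t\|Q_{t-1}\|=24/m$ for every $t$, and
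$$24\le4\sum_t\gamma_te^{-\Gamma_{t-1}/4}\le4e^{1/4}\int_0^\infty e^{-x/4}dx<21,$$
a contradiction. ∎

### S.2.3. Proof of Lemma S.2

Put $h=\beta^*-\hat\beta$, $\hat H_t=H_t(\hat\beta)$ and $\bar H_t=\int_0^1H_t(\hat\beta+xh)\,dx$. Then $\xi_t(\hat\beta)=\xi_t(\beta^*)+\bar H_th$. On $\mathcal E_0$, (S.1) gives
$$\pm(\bar H_t-\hat H_t)\preceq3\hat\epsilon\hat H_t,\qquad \bar H_t\preceq2\hat H_t.$$
For a unit vector $u$, let $w_t=\Omega^{-1/2}W_tu$. Lemma S.1 gives $\sum_tw_t^\top\hat H_tw_t\le48/m$. Split
$$\sum_tw_t^\top\bar H_th=\sum_tw_t^\top\hat H_th_{\hat{\mathcal I}}+\sum_tw_t^\top(\bar H_t-\hat H_t)h_{\hat{\mathcal I}}+\sum_tw_t^\top\bar H_th_{\hat{\mathcal I}^c}.$$
By Lemma S.1, the first sum equals $u^\top(\mathbf I-Q_m^\top)\Omega^{1/2}h_{\hat{\mathcal I}}$. By Cauchy–Schwarz, the second and third are bounded in absolute value by
$$3\hat\epsilon\sqrt{48/m}\,\Big\|\sum_tA_t\Big\|^{1/2}\hat d\qquad\text{and}\qquad\sqrt{96}\,\nu\hat\eta,$$
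respectively. Therefore
$$\sum_tW_t^\top\Omega^{-1/2}[\xi_t(\hat\beta)]_{\hat{\mathcal I}}=\Omega^{1/2}h_{\hat{\mathcal I}}+M_k+e_k,\qquad \|e_k\|\le\rho_k.$$
By (S.2), $|R_S(\beta^*)-R_S(\hat\beta)-u_S^\top\Omega^{1/2}h_{\hat{\mathcal I}}|\le\omega$. This proves (S.3).

Each $W_t$ is $\mathcal F_{t-1}$-measurable, so $u^\top M_k$ is a martingale. Its increments are at most $48a/m$ in absolute value. Since $H_t(\beta^*)\preceq2\hat H_t$, its predictable variation is at most $96/m$. Inequality (S.4) now follows from (T1). ∎

## References

[1] P. Li and S. Shen (2026). Post-learning inference for combinatorial optimizers with high-dimensional sparse contextual information via minimal directional perturbation. arXiv:2607.05024.

[2] S. Shen, X. Chen, E. X. Fang and J. Lu (2023). Combinatorial inference on the optimal assortment in multinomial logit models. arXiv:2301.12254.

[3] I. Kim and A. Ramdas (2025). Locally minimax optimal confidence sets for the best model. arXiv:2503.21639.

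[4] K. Takatsu and A. K. Kuchibhotla (2025). Honest inference for stochastic optimization. arXiv:2501.07772.

[5] R. L. Berger (1982). Multiparameter hypothesis testing and acceptance sampling. *Technometrics* 24.

[6] R. L. Berger and D. D. Boos (1994). P values maximized over a confidence set for the nuisance parameter. *J. Amer. Statist. Assoc.* 89.

[7] Y. Deshpande, L. Mackey, V. Syrgkanis and M. Taddy (2018). Accurate inference for adaptive linear models. *ICML*. arXiv:1712.06695.

[8] C. Duan, W. Ma, J. Jiang and D. Xia (2024). Regret minimization and statistical inference in online decision making with high-dimensional covariates. arXiv:2411.06329.

[9] E. Candès and T. Tao (2007). The Dantzig selector: statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* 35.

[10] F. Bach (2010). Self-concordant analysis for logistic regression. *Electron. J. Stat.* 4.

[11] T. T. Cai and Z. Guo (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45.

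[12] J. Katz-Samuels, L. Jain, Z. Karnin and K. Jamieson (2020). An empirical process approach to the union bound: practical algorithms for combinatorial and linear bandits. *NeurIPS*.

[13] A. Maiti, Y. Xu and K. Jamieson (2026). On the power of adaptivity for $\varepsilon$-best arm identification in linear bandits. arXiv:2605.15663.

[14] H. Yang and M. Yuan (2026). Geometry, local minimax risk, and the limits of sample average approximation in linear stochastic optimization. arXiv:2611.25007.

[15] P. Cuff (2013). Distributed channel synthesis. *IEEE Trans. Inform. Theory* 59.

[16] M. Talagrand (2021). *Upper and Lower Bounds for Stochastic Processes*, 2nd ed. Springer.

[17] R. Vershynin (2018). *High-Dimensional Probability*. Cambridge University Press.

[18] D. A. Freedman (1975). On tail probabilities for martingales. *Ann. Probab.* 3.

[19] B. Maurey (1991). Some deviation inequalities. *Geom. Funct. Anal.* 1.

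[20] W. Hoeffding (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.
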